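\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ccl}{\mathrm{ccl}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\aas}{a.a.s.\ }

\title{The largest complete minor of a random cubic graph\\
and of the emerging giant component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ccl(G)$ be the order of the largest complete minor of a graph $G$.
Every cubic graph on $n$ vertices satisfies $\ccl(G)\le\sqrt n+3$.
We show that a random cubic graph attains this bound asymptotically.
We deduce that the uniform random graph with $n$ vertices and $n/2+s$
edges, where $n^{2/3}\ll s\ll n$, typically has
$\ccl=(\sqrt{32/3}+o(1))s^{3/2}/n$. Both quantities were previously known
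up to a constant factor. The proof is a second moment argument over
spanning trees, in which the overlap of two trees is counted through
its kernel.
\end{abstract}

\section{Introduction}

The Hadwiger number $\ccl(G)$ of a graph $G$ is the largest $h$ for which
$G$ contains $h$ disjoint connected vertex sets, called branch sets,
every two of which are joined by an edge. Its study in random graphs
began with Bollob\'as, Catlin, and Erd\H{o}s~\cite{BCE}. They found the
asymptotic value of $\ccl(G(n,p))$ for constant $p$ and concluded that
Hadwiger's conjecture holds for almost all graphs. Fountoulakis, K\"uhn,
and Osthus~\cite{FKO1} extended the asymptotic formula to $np\to\infty$,
and showed that $\ccl(G(n,c/n))=\Theta(\sqrt n)$ for constant $c>1$.

Less is known when the average degree is bounded. Let $G_3(n)$ be a
uniformly random cubic graph on $n$ vertices, and let $G(n,M)$ be a
uniformly random graph with $n$ vertices and $M=n/2+s$ edges.
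{\L}uczak, Pittel, and Wierman~\cite{LPW} showed that $G(n,M)$ ceases to be
planar when $s$ is of order $n^{2/3}$. Markstr\"om~\cite{Mar} proved that
$G_3(n)$ contains every fixed complete graph as a minor \aas (that is,
with probability tending to one), and conjectured that its Hadwiger
number has order $\sqrt n$. Fountoulakis, K\"uhn, and Osthus~\cite{FKO2}
confirmed this, and derived that \aas $\ccl(G(n,M))=\Theta(s^{3/2}/n)$ for
$n^{2/3}\ll s\ll n$. Lower bounds of the right order were later obtained
for graphs without sparse cuts by Krivelevich and Nenadov~\cite{KN}, and
for random subgraphs of graphs of large minimum degree by Erde, Kang, and
Krivelevich~\cite{EKK}. These arguments all lose a constant factor. As far
as we know, the asymptotic value of $\ccl$ has not been found for any of
these models with bounded average degree.

In this paper we find it for the two models of~\cite{FKO2} described
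above. We prove that \aas
\[
\ccl(G_3(n))=(1+o(1))\sqrt n
\]
(Theorem~\ref{thm:cubic}), and that for $n^{2/3}\ll s\ll n$ \aas
\[
\ccl(G(n,n/2+s))=\Big(\sqrt{32/3}+o(1)\Big)\frac{s^{3/2}}{n}
\]
(Theorem~\ref{thm:giant}). In both cases the upper bound comes from
counting edges. Thus a random cubic graph has, asymptotically, as large a
complete minor as any cubic graph of its order. Such a minor must use
almost all vertices, and almost no two of its branch sets can be joined
twice.

Our main tool is the decomposition which Kang and {\L}uczak~\cite{KL},
following {\L}uczak~\cite{cycle}, used to count sparse planar graphs. One
reduces a sparse graph to its nearly cubic kernel, which alone decides the
property in question, counts the kernels, and then puts the vertices of
degree two back on their edges. We apply this to the random graph itself
and, more importantly, to the subgraph along which two candidate minors
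agree.

Section~\ref{sec:idea} outlines the argument.
Section~\ref{sec:col} deals with random colourings which show almost all
pairs of colours, and Section~\ref{sec:trees} with spanning trees of random
cubic graphs. In Section~\ref{sec:almost} we combine the two to get an
almost complete minor. In Section~\ref{sec:main} we add its missing edges
and prove the main theorems.

\section{Idea of the proof}\label{sec:idea}

The \emph{excess} of a graph is its number of edges minus its number of
vertices, and a component is \emph{complex} if its excess is positive.
To get the \emph{kernel}, keep only the complex components, repeatedly
delete vertices of degree one, and suppress the vertices of degree two.
A connected graph with a $K_h$ minor has excess at least
$\binom h2-h$, so
\begin{equation}\label{eq:upper}
h(h-3)\le 2\cdot(\text{excess}).
\end{equation}
For a cubic graph this gives $h\le\sqrt n+3$.

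For the lower bound we set aside $h\approx\sqrt n$ small trees, one for
each of $h$ colours, which will be the backbones of the branch sets. The
kernel of what remains is again a random cubic graph. A small proportion
of its vertices, called ports, are attached to backbones of random
colours. We cut a spanning tree of this kernel into pieces of large
constant size, and give each piece the colour of one of its ports. There
are about $n/2\approx\binom h2$ edges outside the tree, and we want them
to join almost all pairs of colours.

For a given tree this has probability about $e^{-n/2}$. There are about
$z^n$ spanning trees, where throughout the paper
\[
z=4/\sqrt3>e^{1/2},
\]
so we may hope that one of them works. We prove this by the second moment
method. Two trees are correlated through the pairs of ports which they
both make adjacent. These pairs span a sparse subgraph with a nearly cubic
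kernel, and we count such subgraphs by choosing the kernel and subdividing
its edges. The second moment yields only an exponentially small
probability of success, which we amplify by concentration, as
Frieze~\cite{Fr} did for independent sets.

We work with \emph{pairings}: each vertex has a prescribed number of
half-edges, and these are matched uniformly at random. In a \emph{cubic
pairing} every vertex has three. We use the following known facts.

\begin{itemize}
\item[(F1)] A cubic pairing on $n$ vertices is \aas connected, and for
each fixed $g$ it \aas has $o(n)$ cycles of length at most $g$. A large
pairing with all degrees at most three is simple with probability bounded
away from zero~\cite{Wo}.
\item[(F2)] The number $\st(G)$ of spanning trees of a cubic pairing $G$ is
\aas $z^ne^{o(n)}$ (McKay~\cite{McK}, Lyons~\cite{Ly}).
\item[(F3)] If a function $f$ of a pairing with $m$ pairs changes by at most
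$2$ when two pairs are switched, then
$\pr(|f-\E f|\ge\lambda)\le2e^{-\lambda^2/8m}$~\cite{Wo}.
\item[(F4)] (Talagrand~\cite{Ta}.) Let $\mathcal A,\mathcal B$ be events in a
product space. Suppose that each $c\in\mathcal A$ has a set of at most $r$
coordinates, in at least $k$ of which it differs from every
$c'\in\mathcal B$. Then $\pr(\mathcal A)\pr(\mathcal B)\le e^{-k^2/4r}$.
\end{itemize}

We shall also cut trees several times, always in the following way.

\begin{lemma}\label{lem:cut}
Let a tree of maximum degree at most three have vertex weights in
$\{0,1,2\}$ with total at least $\ell\ge1$. Then one can remove a subtree of
weight between $\ell$ and $2\ell$ so that what remains is a tree or is empty.
\end{lemma}

\begin{proof}
Root the tree at a leaf. Take a lowest vertex which, together with its
descendants, has weight at least $\ell$. It has at most two children, so
this weight is at most $2(\ell-1)+2$.
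\end{proof}

\section{Colourings which show almost all pairs}\label{sec:col}

In Sections~\ref{sec:col}--\ref{sec:almost} we put $h=\lfloor\sqrt n\rfloor$,
and $c\colon[n]\to[h]$ is a uniformly random colouring. An edge $uv$ with
$c(u)\ne c(v)$ \emph{shows} the pair $\{c(u),c(v)\}$. For a graph $A$ on
$[n]$, let $\cE_\xi(A)$ be the event that the edges of $A$ show at least
$(1-\xi)\binom h2$ different pairs. We identify graphs on $[n]$ with their
edge sets.

Colourings in which all edges show different pairs are called
\emph{harmonious}. For their existence in graphs of bounded degree see
Edwards~\cite{Ed}. We need an upper bound on their number for two graphs at
once, and obtain it by the entropy method of Linial and Luria~\cite{LL}.

\begin{lemma}\label{lem:two}
For all $\Delta,\delta>0$ there is $\xi>0$ such that the following holds for
large $n$. If $A,A'$ are graphs on $[n]$, each with maximum degree at most
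$\Delta$ and at most $n/2+1$ edges, then
\[
\pr\big(\cE_\xi(A)\cap\cE_\xi(A')\big)\le\exp\big(-n+|A\cap A'|+\delta n\big).
\]
\end{lemma}

\begin{proof}
If both events hold, then $c$ is harmonious on some $B\subseteq A$ and on some
$B'\subseteq A'$, each with $\lceil(1-\xi)\binom h2\rceil$ edges. For small
$\xi$ there are at most $e^{\delta n/4}$ choices of $B,B'$, and $D=B\cup B'$
has at least $n-|A\cap A'|-\delta n/4$ edges. Fix $B$ and $B'$. It is enough
to show that $c$ is harmonious on both with probability at most
$e^{-|D|+\delta n/2}$. Implicit constants in this proof may depend on
$\Delta$.

We first discard some colourings. Call a pair of colours \emph{heavy} if
they are equal, or if they are the colours of the ends of at least
$\sqrt h$ paths of length two in $D$. There are $O(n)$ such paths, and so
$O(h^{3/2})$ heavy pairs. Call $c$ \emph{nice} if at most $n/\sqrt{\log n}$
of these paths have a heavy pair at their ends. If $c$ is not nice, then
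there are a family of $O(h^{3/2})$ pairs and $\Omega(n/\sqrt{\log n})$
disjoint paths whose ends are coloured with pairs from the family. The
family and the paths can be chosen in $e^{O(n)}$ ways, and each path is so
coloured with probability $O(h^{-1/2})$. Hence $c$ fails to be nice with
probability $e^{-\Omega(n\sqrt{\log n})}$, which is negligible.

Let $\mathcal C$ be the set of nice colourings harmonious on $B$ and on $B'$,
and assume that it is not empty. Take $c\in\mathcal C$, an edge $vu\in D$
and a colour $\gamma$. Let $f_{vu}(\gamma)$ be the edge which shows
$\{\gamma,c(u)\}$, if there is one. We look for it in $B$ if $vu\in B$, and in
$B'$ otherwise. Say that $\gamma$ is \emph{regular} for $v$ if the edges
$f_{vu}(\gamma)$, for $u$ adjacent to $v$ in $D$, all exist, are pairwise
disjoint, and avoid $v$ and its neighbours. Let $r_v$ be the proportion of
colours which are not regular for $v$. We claim that
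\begin{equation}\label{eq:rv}
\sum_v r_v\le2\xi n+o(n).
\end{equation}
There are three ways in which regularity can fail.
\begin{itemize}
\item Some $f_{vu}(\gamma)$ does not exist. In each of $B,B'$, every colour
occurs at no more than $h$ ends of edges, and at most $\xi h^2+h$ ordered
pairs of colours are not shown. This contributes at most $2(\xi h^2+h)$ to the
sum.
\item Some $f_{vu}(\gamma)$ meets $v$ or a neighbour of $v$. For each $v$ this
concerns $O(1)$ colours.
\item Two edges $f_{vu}(\gamma)$ and $f_{vu'}(\gamma)$ meet. If
$c(u)\ne c(u')$, they form a path whose middle vertex has colour $\gamma$ and
whose ends have colours $c(u),c(u')$. As $c$ is nice, for all but $o(n)$
vertices $v$ this concerns $O(\sqrt h)$ colours.
\end{itemize}
This proves~\eqref{eq:rv}.

Now let $c$ be uniform in $\mathcal C$. Give the vertices independent
uniform times in $[0,1]$ and reveal their colours in order of time. A colour
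$\gamma$ is \emph{blocked} at $v$ if, for some earlier neighbour $u$, both ends
of $f_{vu}(\gamma)$ are earlier than $v$. The blocked colours are determined
by what has been revealed before $v$, and $c(v)$ is not among them. If $N_v$ is the number of
unblocked colours, the chain rule for entropy gives
$\log|\mathcal C|\le\sum_v\E\log N_v$.

Condition on $c$, on the time $y$ of $v$, and on the times of its neighbours,
$k$ of which are earlier than $y$. A regular colour is unblocked with
probability $(1-y^2)^k$. Let $d_v$ be the degree of $v$ in $D$. By Jensen's
inequality, for each fixed $c$,
\[
\E\log(N_v/h)\le\varphi_{d_v}(r_v),\qquad\text{where}\quad
\varphi_d(r)=\E\log\big((1-y^2)^k+r\big),
\]
with $y$ uniform in $[0,1]$ and $k$ binomial with parameters $d$ and $y$. Each
$\varphi_d$ is continuous on $[0,1]$, and
$\varphi_d(0)=d\int_0^1y\log(1-y^2)\,dy=-d/2$. Since $d_v\le2\Delta$,
it follows from~\eqref{eq:rv} that
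$\log|\mathcal C|\le n\log h-|D|+\delta n/4$ for small $\xi$.
\end{proof}

\section{Spanning trees of cubic graphs}\label{sec:trees}

Let $G$ be a cubic pairing on $[n]$, let $T$ be a uniformly random spanning
tree of $G$, and let $L$ be a large constant. Apply Lemma~\ref{lem:cut} with
unit weights until fewer than $L$ vertices are left, and add these to an
adjacent subtree. This divides $T$ into subtrees with between $L$ and $3L$
vertices, which we call \emph{pieces}. We make the division depend on $T$
only.

A \emph{$\theta$-rule} chooses a random \emph{root} in each piece,
independently for different pieces, so that no vertex is chosen with
probability greater than $\theta$. Let $A$ be the graph on $[n]$ in which two
roots are adjacent if their pieces are joined by an edge of $G$ outside $T$.
It has at most $n/2+1$ edges and maximum degree at most $3L+2$. The
probability of $\cE_\xi(A)$, taken over the colouring, does not depend on the
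choice of roots.

\subsection{One tree}

\begin{lemma}\label{lem:one}
Fix $L,\xi,\delta>0$. Then \aas $G$ is such that all but a proportion $o(1)$ of
its spanning trees satisfy $\pr(\cE_\xi(A))\ge e^{-n/2-\delta n}$.
\end{lemma}

\begin{proof}
Fix a set $T$ of pairs of half-edges which forms a spanning tree, and fix
the roots. Let $\omega$ be a uniform pairing of the other $n+2$ half-edges,
and write $A_\omega$ for the resulting graph $A$. Choose $\delta'<\delta$ much
smaller than $\xi^2$. Let $\xi'\le\xi/2$ be so small that, by
Lemma~\ref{lem:two} with $A'=A$, for every $\omega$
\begin{equation}\label{eq:all}
\pr(\cE_{\xi'}(A_\omega))\le e^{-n/2+\delta'n}.
\end{equation}

Let $g=h-\lceil h^{2/3}\rceil$. By Chernoff's bound, \aas the pieces of each
colour carry at least $g$ of the $n+2$ half-edges. For such a colouring, fix
$g$ colours and $g-1$ half-edges of each. Assigning the half-edges of each of
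these colours bijectively to the other $g-1$ colours, we get $((g-1)!)^g$
different pairings $\omega$ which show all $\binom g2$ pairs. Therefore
\[
\E_\omega\,\pr(\cE_{\xi'}(A_\omega))\ge(1-o(1))\frac{((g-1)!)^g}{(n+1)!!}
=e^{-n/2+o(n)}.
\]
With~\eqref{eq:all}, this shows that the set $\Omega$ of those $\omega$ for
which $\pr(\cE_{\xi'}(A_\omega))\ge e^{-n/2-\delta'n}$ has probability at least
$e^{-2\delta'n}$.

Let $f(\omega)$ be the least number of pairs in which $\omega$ differs from a
member of $\Omega$. By (F3), $\E f=O(\sqrt{\delta'}\,n)$, and then
$f\le\frac\xi2\binom h2$ with probability $1-e^{-\Omega(n)}$. If $\omega$ is this
close to $\omega'\in\Omega$, then
$\cE_{\xi'}(A_{\omega'})\subseteq\cE_\xi(A_\omega)$, so the required inequality
holds for $\omega$.

Hence the expected number of spanning trees of $G$ which violate the
inequality is at most $e^{-\Omega(n)}\E\,\st(G)$. Orienting a tree towards
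the vertex $1$, we see that
\[
\E\,\st(G)\le3^{n-1}\frac{(2n+1)!}{(n+2)!}\cdot\frac{(n+1)!!}{(3n-1)!!}
=z^ne^{o(n)}.
\]
The assertion follows from Markov's inequality and (F2).
\end{proof}

\subsection{Trees containing a given forest}

\begin{lemma}\label{lem:forest}
A.a.s.\ the following holds for every nonempty forest $F\subseteq G$, with the
same term $o(n)$ for all $F$. If $F$ has $k$ vertices and components of
orders $m_1,\dots,m_t$, and if $\partial$ edges of $G$ leave $V(F)$, then
\[
\pr(T\supseteq F)\le e^{o(n)}\,z^{-k}\,(4/3)^{\partial/2}\prod_{i=1}^t3m_i .
\]
\end{lemma}

\begin{proof}
Let $U=[n]\setminus V(F)$ and $u=n-k$. Let $W$ and $D$ be the adjacency and
degree matrices of $G[U]$, with loops counted twice. The graph $G[U]$ has
$m=(3u-\partial)/2$ edges.

Orient a tree $T\supseteq F$ towards a fixed vertex of $F$. At most one edge
is directed out of each component of $F$, and these edges can be chosen in at most
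$\prod3m_i$ ways. The edges directed out of the vertices of $U$ form a spanning
forest rooted at $V(F)$. By the matrix-tree theorem there are $\det(3I-W)$ such
forests. In view of (F2), it remains to show that
\begin{equation}\label{eq:det}
\det(3I-W)\le z^u(4/3)^{\partial/2}e^{o(n)}.
\end{equation}

Fix $0<r<1/2$ and put $X=I-rW+r^2(D-I)$. Let $W_\ell$ count the
non-backtracking walks of length $\ell$ in $G[U]$, and let $B$ be the
non-backtracking matrix on its directed edges. The Ihara--Bass
identities~\cite{Bass,ST} state that
\[
(1-r^2)X^{-1}=\sum_{\ell\ge0}r^\ell W_\ell,\qquad
\det X=(1-r^2)^{u-m}\det(I-rB).
\]
The matrix $B$ is nonnegative with row sums at most two, so
$\det(I-rB)=\exp(-\sum_{\ell\ge1} r^\ell\,\mathrm{tr}B^\ell/\ell)$ lies in
$(0,1]$. Thus $\det X\le(1-r^2)^{u-m}$, and $X$ is positive definite by
continuity in $r$. Moreover $(X^{-1})_{vv}\le(1+\delta_v)/(1-r^2)$, where
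$\delta_v$ is the sum of $r^\ell$ over the non-backtracking walks in $G$ of
lengths $\ell\ge1$ from $v$ to $v$. By (F1), $\sum_v\delta_v=o(n)$.

We have $r(3I-W)=X+r^2(3I-D)-(1-r)(1-2r)I$, and $3I-W$ is positive
semidefinite. Dropping the last term and using Hadamard's inequality, we get
\begin{align*}
r^u\det(3I-W)&\le\det X\prod_{v\in U}\big(1+r^2(3-D_{vv})(X^{-1})_{vv}\big)\\
&\le(1-r^2)^{u-m-\partial}\prod_{v\in U}(1+\delta_v).
\end{align*}
Since $u-m-\partial=-(u+\partial)/2$, letting $r$ tend slowly to $1/2$
gives~\eqref{eq:det}.
\end{proof}

\subsection{Two trees and the kernel of their overlap}

\begin{lemma}\label{lem:overlap}
There is an absolute constant $C_0$ such that, for every sufficiently large
$L$ and every $0<\theta\le1$, \aas $G$ has the following property. If $A$ and $A'$
come from two independent uniform spanning trees, rooted independently by any
$\theta$-rule, then
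\[
\E\,e^{|A\cap A'|}\le e^{C_0\theta^2n}.
\]
\end{lemma}

\begin{proof}
Call a vertex \emph{tame} if no cycle of length at most $12L$ lies within
distance $6L$ of it. By (F1), only $o(n)$ edges of $A\cap A'$ have an end which
is not tame. Summing over sets $J$ of pairs of tame vertices, we therefore have
\begin{equation}\label{eq:J}
\E\,e^{|A\cap A'|}\le e^{o(n)}\sum_J(e-1)^{|J|}\,\pr(J\subseteq A\cap A').
\end{equation}

\smallskip\noindent\emph{The structure of the overlap.}
Suppose that $J\subseteq A\cap A'$ and $|J|=j\ge1$, and let $T,T'$ be the two
trees. Two roots which form a pair in $J$ are joined by a path of length less
than $6L$ which stays in their two pieces of $T$ and has exactly one edge
outside $T$. The same is true for $T'$. As the roots are tame, the two paths
coincide. Let $H$ be the union of these $j$ paths and $R$ the set of their
ends. Let $K$ be the set of the $j$ edges of $H$ outside $T$, and define $K'$
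in the same way for $T'$.

Both $H-K$ and $H-K'$ are forests with exactly one vertex of $R$ in each
component, and their components have at most $3L$ vertices. Also $|R|\le n/L$,
and every vertex of $H$ outside $R$ has degree two or three in $H$. Suppressing
those of degree two gives a multigraph, which we call the kernel of $(H,R)$.

We claim that $K$ and $K'$ lie on the same $j$ edges of this kernel. Let $P$ be
one of the paths, and let $f\in K$ and $f'\in K'$ be its edges. Neither lies on
another of the paths, and no inner vertex of $P$ is in $R$. Suppose that a
vertex $v$ of degree three in $H$ lies between $f$ and $f'$ on $P$, and let $w$
be the end of $P$ on the same side of $v$ as $f'$. Then $v$ belongs to the piece
of $w$ in $T$. The third edge at $v$ lies on another path, which must contain
the path of $T$ from $v$ to $w$, and so contains $f'$. This contradiction proves
the claim.

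Call a quadruple $(H,R,K,K')$ with all these properties a \emph{pattern}. It
determines $J$. Let $t=|R|$ and let $d\in[t,3t]$ be the sum of the degrees in $H$
of the vertices of $R$. Let $a$ and $b$ be the numbers of other vertices of
degree three and two. Then $H$ has $a+b+j$ edges, and counting degrees gives
\[
2j=a+d.
\]
At most $b+2t$ edges of $G$ leave $V(H)$, and $(4/3)^{1/2}/z=1/2$. By
Lemma~\ref{lem:forest}, the probability that $T\supseteq H-K$ and that $R$
consists of roots is at most $e^{o(n)}\theta^tz^{-a}2^{-b}\prod3m_i$, where the
$m_i$ are the orders of the components of $H-K$. Define $m_i'$ likewise for
$H-K'$, and give the pattern the weight
\[
(e-1)^j\,\theta^{2t}\,z^{-2a}\,4^{-b}\prod_{i=1}^t9m_im_i'.
\]
By~\eqref{eq:J} and Markov's inequality, it suffices to prove that for each
choice of $t,d,a,b$ the expected total weight of the patterns in $G$ is
$O(e^{C\theta^2n})$. Here and below $C$ stands for absolute constants.

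\smallskip\noindent\emph{Counting patterns.}
Put $u=n-t-a-b$. We build a pattern from its kernel as follows.
\begin{itemize}
\item[(i)] Choose $R$, the $a$ vertices of degree three, and an ordered list of
the $b$ vertices of degree two, in $n!/(t!\,a!\,u!)$ ways. Choose the half-edges
of $H$ at $R$ in at most $7^t$ ways.
\item[(ii)] At each of the $a$ vertices choose the half-edge which leads to its
root in $H-K$. Pair these with $a$ of the other $2j+a$ half-edges of the kernel,
and pair the remaining $2j$ among themselves. This gives at most
$3^a(2j+a)!/(2^jj!)$ kernels with $j$ distinguished edges.
\item[(iii)] Insert the listed vertices into the edges of the kernel, in six
ways each. On a distinguished edge which becomes a path of length $\ell$, choose
the edges of $K$ and $K'$ in $\ell^2$ ways. Since
$\sum_\ell\ell^2x^{\ell-1}=(1+x)/(1-x)^3$, the number of choices is
\[
6^b\,[x^b]\,\Lambda(x),\qquad\text{where}\quad
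\Lambda(x)=\frac{(1+x)^j}{(1-x)^{a+3j}}.
\]
\end{itemize}
So the expected number of patterns is at most
\begin{equation}\label{eq:count}
\frac{n!\;7^t}{t!\,a!\,u!}\cdot\frac{3^a(2j+a)!}{2^jj!}\cdot6^b[x^b]\Lambda(x)
\cdot\prod_{i=0}^{a+b+j-1}\frac1{3n-1-2i}.
\end{equation}

\smallskip\noindent\emph{Small kernels.}
Let $j\le\kappa n$, where $\kappa\le1/8$ is a small absolute constant. Note that
$a,t\le2j$. We have $n!/u!\le n^{t+a}\prod_{i<b}(n-i)$ and
$\prod_{i<b}\frac{n-i}{3n-1-2i}\le2\cdot3^{-b}$. Each of the other $a+j$
denominators in the last product of~\eqref{eq:count} is at least $u+b\ge n/2$.
Since $m\le4\cdot1.1^m$, we also have
$\prod9m_im_i'\le144^t\,1.21^{t+a+b}$. The factors depending on $b$ combine to
\[
0.605^b\,[x^b]\Lambda(x)\le\Lambda(0.605)\le C^j,
\]
and $(2j+a)!/(a!\,j!)\le(16ej)^j$. Hence the expected total weight is at most
\[
2\,\frac{(C\theta^2n)^t}{t!}\Big(\frac{Cj}n\Big)^j\le2e^{C\theta^2n},
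\]
provided that $\kappa\le1/C$. We fix such a $\kappa$.

\smallskip\noindent\emph{Large kernels.}
Let $j>\kappa n$, and put $\alpha=a/n$, $\beta=b/n$ and $\nu=1-\alpha-\beta$. As
$t\le d\le3n/L$, we have $\alpha\ge\kappa$ for large $L$, and
$\prod9m_im_i'\le(9L)^{2n/L}$. Fix $x\in(0,3/4)$ and bound $[x^b]\Lambda$ by
$x^{-b}\Lambda(x)$. We apply Stirling's formula to~\eqref{eq:count}, where the
powers of $n$ cancel, and use the uniform continuity of $y\log y$ to neglect $t$
and $d$. The expected total weight is then at most
$\exp((\Phi+\varepsilon_L+o(1))n)$, where $\varepsilon_L\to0$ as $L\to\infty$ and
\begin{align*}
2\Phi={}&\alpha\log\alpha-2\nu\log\nu+(3\nu+\beta)\log(3\nu+\beta)-3\log3\\
&+2\beta\log\frac3{2x}
+\alpha\log\Big(\frac{144(e-1)}{z^4}\cdot\frac{1+x}{(1-x)^5}\Big).
\end{align*}
Since $3\nu+\beta=(1-\alpha)+2\nu$, the log-sum inequality gives
\[
(3\nu+\beta)\log(3\nu+\beta)\le(1-\alpha)\log\frac{1-\alpha}{1-4x/3}
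+2\nu\log\frac{2\nu}{4x/3}.
\]
Substituting this, we obtain
\[
2\Phi\le\Psi_x(\alpha):=\alpha\log(\alpha\,p)+(1-\alpha)\log((1-\alpha)\,q),
\]
where
\[
p=\frac{3(e-1)}{16}\cdot\frac{1+x}{(1-x)^5},\qquad q=\frac1{4x^2(3-4x)}.
\]
The function $\Psi_x$ is convex. We use four values of $x$, each on one interval
of values of $\alpha$. The last two columns below are upper bounds for $\Psi_x$ at
the ends of the interval.
\[
\begin{array}{c|c|c|c|c|c}
x&p\le&q\le&\text{interval}&\text{left end}&\text{right end}\\\hline
0.5&15.5&1&[0,\,0.15]&0&-0.011\\
0.35&3.75&1.28&[0.15,\,0.35]&-0.014&-0.024\\
0.25&1.7&2&[0.35,\,0.7]&-0.011&-0.031\\
0.1&0.61&9.7&[0.7,\,1]&-0.27&-0.49
\end{array}
\]
Thus, with the appropriate $x$, the value of $\Phi$ is bounded above by a negative
absolute constant for all $\alpha\in[\kappa,1]$. For large $L$ the expected total
weight is less than one.
\end{proof}

\section{Almost complete minors}\label{sec:almost}

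Let $\Pi$ be a uniformly random set of $\lceil\tau n\rceil$ edges of the cubic
pairing $G$. A vertex is a \emph{port} if it is the end with the smaller label of
an edge in $\Pi$. The colouring $c$ is independent of $G$ and $\Pi$.

\begin{theorem}\label{thm:almost}
Fix $\tau,\eta\in(0,1)$. Then \aas $G$ contains disjoint connected vertex sets,
each with a distinguished port, which have the following property. If each set
takes the colour of its distinguished port, then all but at most $5\eta n$ pairs
of colours occur on two sets joined by an edge.
\end{theorem}

\begin{proof}
Let $L$ be large, and put $\theta=6/(\tau L)$ and $\delta=\theta^2$. Let
$\xi\le\eta$ be as in Lemma~\ref{lem:two} for $\Delta=3L+2$ and this $\delta$.

Call a piece \emph{rich} if it contains at least $\tau L/6$ ports, and \emph{poor}
otherwise. Choose the root of a rich piece uniformly among its ports, and the
root of a poor piece uniformly among its vertices. This is a $\theta$-rule. A
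piece has at least $L-1$ edges, and it is rich if at least $\tau L/2$ of them are
in $\Pi$. By Chebyshev's inequality a given piece is poor with probability
$O(1/(\tau L))$.

Call a spanning tree \emph{good} if its poor pieces have at most $\eta n$ vertices
in total and $\pr(\cE_\xi(A))\ge e^{-n/2-\delta n}$. By Markov's inequality and
Lemma~\ref{lem:one}, with probability $1-O(1/(\eta\tau L))-o(1)$ the pair
$(G,\Pi)$ is such that at least half of the spanning trees are good. Fix such a
pair for which Lemma~\ref{lem:overlap} also holds, and define
\[
Z(c)=\E\left[\frac{\mathbf 1\{T\text{ is good},\ c\in\cE_\xi(A)\}}
{\pr(\cE_\xi(A))}\right],
\]
where the expectation is over $T$ and the roots. Averaging over $c$, we have
$\E Z\ge1/2$. By Lemmas~\ref{lem:two} and~\ref{lem:overlap},
\[
\E Z^2\le e^{3\delta n}\,\E\,e^{|A\cap A'|}\le e^{(C_0+3)\theta^2n}.
\]
Therefore $\pr(Z>0)\ge\frac14e^{-(C_0+3)\theta^2n}$.

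Let $\mathcal B$ be the set of colourings for which the assertion fails. If
$Z(c)>0$, fix a good tree and roots with $c\in\cE_\xi(A)$. At most $3\eta n$ edges
of $A$ meet roots of poor pieces, and every root has degree at most $5L$. If $c'$
differs from $c$ at fewer than $\eta n/(5L)$ roots, then under $c'$ the rich pieces
miss at most $\xi\binom h2+4\eta n\le5\eta n$ pairs, so $c'\notin\mathcal B$. There
are at most $n/L$ roots, and (F4) gives
\[
\pr(\mathcal B)\le4\exp\Big(\frac{36(C_0+3)}{\tau^2L^2}\,n-\frac{\eta^2}{100L}\,n\Big).
\]
This tends to zero if $L$ is large. Since $L$ can be arbitrarily large, the
theorem follows.
\end{proof}

\section{Complete minors in random graphs}\label{sec:main}

\subsection{Adding the missing pairs}

We join the missing pairs through subtrees which grow in size as fewer pairs
remain. This follows the idea of the staged construction in~\cite{FKO2}.

\begin{lemma}\label{lem:fill}
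Let $V_1,\dots,V_h$ be disjoint connected sets in a graph, with at most $m_0$
pairs of them not joined by an edge. Let $Q$ be a tree of maximum degree at most
three, disjoint from these sets, with $w$ further half-edges, at most two at each
vertex. Join each of these half-edges to one of the sets $V_i$, chosen uniformly
and independently. Then with probability $1-O(h\sqrt{m_0}/w)$ the resulting graph
has a complete minor of order at least $h-2\sqrt{m_0}$.
\end{lemma}

\begin{proof}
Let $m$ be the current number of missing pairs. While $m>0$ we proceed as follows.
If some set lies in more than $\sqrt m$ missing pairs, we discard it. This reduces
$\sqrt m$ by at least $1/2$, so it happens at most $2\sqrt{m_0}$ times.

Otherwise put $\ell=\lceil h/\sqrt m\rceil+1\le3h/\sqrt m$. By
Lemma~\ref{lem:cut}, remove from $Q$ a subtree with between $\ell$ and $2\ell$
half-edges, and reveal where they lead. If they reach both sets of a missing pair,
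add the subtree to one of these sets, which reduces $m$.

Let $Y$ count the pairs among the first $\ell$ half-edges which lead to a missing
pair. Then $\E Y=\ell(\ell-1)m/h^2\in[1,9]$. As no set lies in more than $\sqrt m$
missing pairs,
\[
\E Y^2\le\E Y+(\E Y)^2+2\ell^3m^{3/2}/h^3\le144.
\]
So each attempt succeeds with probability at least $1/144$. The expected number of
half-edges needed is $O(\sum_{m\le m_0}h/\sqrt m)=O(h\sqrt{m_0})$, and Markov's
inequality completes the proof.
\end{proof}

\subsection{Random cubic graphs}

For the application to $G(n,M)$ we allow a few vertices of degree one, which we
call leaves.

\begin{theorem}\label{thm:cubic}
A random pairing on $N$ vertices of degree three and $o(N)$ leaves \aas has
Hadwiger number $(1+o(1))\sqrt N$. In particular, for even $n$, \aas
$\ccl(G_3(n))=(1+o(1))\sqrt n$.
\end{theorem}

\begin{proof}
The second assertion follows from the first and (F1), because $G_3(n)$ is a cubic
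pairing conditioned to be simple. The upper bound is~\eqref{eq:upper}. For the
lower bound fix a small $\sigma>0$.

\smallskip\noindent\emph{The backbones.}
Starting at a vertex of degree three, grow a tree for $\lfloor\sigma N\rfloor$
steps. In each step reveal the partner of a free half-edge of the tree. If it
belongs to a new vertex of degree three, add that vertex to the tree. Otherwise
discard the pair. A step of the first kind increases the number of free half-edges
by one, and a step of the second kind reduces it by at most two. The second kind
has probability at most $\sigma$ in every step, and probability $o(1)$ in each of
the first $o(N)$ steps. So \aas the process survives and ends with between
$\sigma N/2$ and $\sigma N+3$ free half-edges, which we call \emph{stubs}.

Put $h_0=\lceil\sqrt N\rceil$ and $\ell=\lfloor\sigma N/(8h_0)\rfloor$. By
Lemma~\ref{lem:cut}, we can remove subtrees $S_1,\dots,S_{h_0}$, each with at least
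$\ell$ stubs, and leave a tree $Q$ with at least $\sigma N/4$ stubs. Mark exactly
$\ell$ stubs of each $S_i$.

\smallskip\noindent\emph{The kernel of the rest.}
Regard the stubs as leaves. The unrevealed half-edges form a uniform pairing
$\Gamma$ on $N'\ge(1-\sigma)N-1$ vertices of degree three and
$\lambda\le\sigma N+o(N)$ leaves. Its kernel $G$ is cubic. Let $n$ be the order of
$G$. The sum of $\deg v-2$ over $\Gamma$ is $N'-\lambda$. The complex components
contribute $n$ to it and the others at most zero, so
\[
n\ge N'-\lambda\ge(1-3\sigma)N.
\]
The pairing $\Gamma$ is specified by $G$, by the path with pendant trees which
replaces each edge of $G$, and by the components which are not complex. The choices
available for the last two do not depend on how the half-edges of $G$ are paired.
Hence, given its vertex set, $G$ is a uniform cubic pairing. The paths with their
pendant trees are independent of this pairing and are assigned to its edges in
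uniformly random order.

Say that a marked stub is of \emph{type 1} if its neighbour is the only inner
vertex of the path replacing an edge of $G$. Say that it is of \emph{type 2} if it
is paired with a stub of $Q$. By Chebyshev's inequality there are \aas
$\Omega(\sigma^2N)$ stubs of type~2.

A given marked stub is, with probability $1-O(\sigma)$, adjacent to a vertex of
degree three without a loop. Delete the stub and this vertex, and join the two
half-edges which become free. We obtain a uniform pairing of the remaining
half-edges, in which the new pair is uniformly distributed. By the count above,
all but $O(\sigma N)$ pairs of that pairing are themselves edges of its kernel. So
the stub is of type~1 with probability $1-O(\sigma)$. By Markov's inequality, with
probability $1-O(\sigma)$ at least half of the marked stubs are of type~1.

\smallskip\noindent\emph{Independent colours.}
The law of $\Gamma$ is invariant under permutations of the marked stubs. We may
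therefore expose $\Gamma$ first, and afterwards assign the marked stubs to their
positions by a uniform bijection. Let $h=\lfloor\sqrt n\rfloor$. For each $i\le h$,
independently, declare a Poisson number of marked stubs of $S_i$, with mean
$\ell/2$, to be \emph{active} and of colour $i$. A.a.s.\ none of these numbers
exceeds $\ell$. Up to an error $o(1)$ in total variation, the active stubs occupy a
uniformly random set of positions of its size, and given this set their colours
are independent and uniform in $[h]$. A.a.s.\ at least a quarter of the positions
of each type are active.

Thus there is $\tau=\tau(\sigma)>0$ such that, with probability
$1-O(\sigma)-o(1)$, there are at least $\tau n$ active stubs of each type. Those of
type~1 lie on different edges of $G$. Choose $\lceil\tau n\rceil$ of these edges at
random to form $\Pi$. Contract the subdivided edges of $G$, moving the inner vertex
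of each edge of $\Pi$ to the end with the smaller label. Each port is now adjacent
to a backbone $S_i$, and we give it the colour $i$, using its first edge of $\Pi$ if
it has several. The other vertices of $G$ get independent uniform colours, which
play no role in the conclusion.

\smallskip\noindent\emph{The minor.}
We are now in the setting of Theorem~\ref{thm:almost}. Let $V_i$ be the union of
$S_i$ and the sets of colour $i$ given by that theorem. The sets $V_1,\dots,V_h$
are connected, and \aas at most $5\eta n$ pairs of them are not adjacent. The
colours of the active stubs of type~2 have not been used, so
Lemma~\ref{lem:fill} applies to $Q$ with $w\ge\tau n$. Take $\eta=(\sigma\tau)^2$.
Then with probability $1-O(\sigma)-o(1)$ there is a complete minor of order
\[
h-2\sqrt{5\eta n}\ge(1-O(\sigma))\sqrt N.
\]
As $\sigma$ is arbitrary, the proof is complete.
\end{proof}

\subsection{The supercritical phase}

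We recall the description of the giant component due to
{\L}uczak~\cite{cycle} (see also~\cite{JLR}).

\begin{theorem}\label{thm:luczak}
Let $M=n/2+s$, where $s^3/n^2\to\infty$ and $s=o(n)$. Then \aas $G(n,M)$ has exactly
one complex component. Its excess is $(16/3+o(1))s^3/n^2$, and its kernel has
$(32/3+o(1))s^3/n^2$ vertices of degree three.
\end{theorem}

\begin{theorem}\label{thm:giant}
Let $M=n/2+s$, where $s^3/n^2\to\infty$ and $s=o(n)$. Then \aas
\[
\ccl(G(n,M))=\Big(\sqrt{32/3}+o(1)\Big)\frac{s^{3/2}}n.
\]
If $p=(1+\varepsilon)/n$, where $\varepsilon\to0$ and $\varepsilon^3n\to\infty$,
then \aas
\[
\ccl(G(n,p))=\big(2/\sqrt3+o(1)\big)\sqrt{\varepsilon^3n}.
\]
\end{theorem}

\begin{proof}
Put $N=\frac{32}3s^3/n^2$. The upper bound follows from~\eqref{eq:upper} and
Theorem~\ref{thm:luczak}. The sum of $\deg v-2$ over the kernel is twice its
excess. So, by the same theorem, \aas only $o(N)$ half-edges of the kernel belong
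to vertices of degree at least four.

Let $H$ be obtained from the complex part of $G(n,M)$ by repeatedly deleting
vertices of degree one, and condition on its vertex set and degrees. The number of
ways to extend $H$ to a graph with $n$ vertices and $M$ edges depends only on its
order and size. Hence $H$ is uniform among the simple graphs with these degrees in
which no component is a cycle. Each of these graphs arises in equally many ways by
pairing the half-edges of the kernel and placing the vertices of degree two in
ordered lists on the pairs. So we may take a uniform pairing with uniform lists,
conditioned on the result being simple.

Condition further on the pairs which meet vertices of degree at least four, and on
their lists. Without the requirement of simplicity, the remaining half-edges are
paired uniformly. The requirement is met whenever these pairs form no loop or
multiple edge, which by (F1) has probability bounded away from zero. So whatever
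holds \aas for the uniform pairing of the remaining half-edges also holds \aas
here.

In that pairing $(1+o(1))N$ vertices have three half-edges, and we regard the other
$o(N)$ half-edges as leaves. Theorem~\ref{thm:cubic} gives a complete minor of
order $(1+o(1))\sqrt N$. It does not need the leaves, so it is a minor of $G(n,M)$.

Finally, $G(n,p)$ \aas has $n/2+(1+o(1))\varepsilon n/2$ edges. The second
assertion follows by conditioning on their number.
\end{proof}

\section{Concluding remarks}

The following heuristic, which we have not proved for any degree other than three,
suggests how the answer depends on the degree. A random $d$-regular graph has
excess $(d/2-1)n$ and about $z_d^n$ spanning trees, where
$z_d=(d-1)^{d-1}/(d^2-2d)^{d/2-1}$~\cite{McK}. If the edges outside a tree fall on
random pairs of branch sets, then they cover $(d/2-1)n$ pairs without repetition
with probability about $e^{-(d/2-1)n}$. So one expects~\eqref{eq:upper} to be sharp
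only if $\log z_d\ge d/2-1$. We have $\log z_3\approx0.837$,
$\log z_4\approx1.216$ and $\log z_5\approx1.483$, and the condition fails for
$d\ge5$.

\medskip\noindent
{\bf Conjecture.} {\sl A random $4$-regular graph \aas has Hadwiger number
$(1+o(1))\sqrt{2n}$. For each $d\ge5$ there is $\varepsilon_d>0$ such that a random
$d$-regular graph \aas has Hadwiger number at most
$(1-\varepsilon_d)\sqrt{(d-2)n}$.}
\medskip

The same reasoning suggests that~\eqref{eq:upper} remains sharp for $G(n,c/n)$ when
the constant $c>1$ is close enough to one. A proof would need a version of
Lemma~\ref{lem:overlap} for kernels in which a positive proportion of the vertices
have degree at least four.

Our proof gives no efficient way to find the right spanning tree. We do not know
whether a complete minor of order $(1-o(1))\sqrt n$ in $G_3(n)$ can be found in
polynomial time.

\end{document}
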